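\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\eup}{\mathrm{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\ufrak}{\mathfrak{u}}
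\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title[Hall--Littlewood polynomials and change of parameter]
{Hall--Littlewood polynomials and change of parameter
for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition matrix between Hall--Littlewood polynomials with parameters
$t$ and $q$ is a two-parameter extension of the Kostka--Foulkes matrix.
Its entries have coefficients of both signs, but Bhattacharya, Dai, Hou
and Tong conjectured that in type $\mathrm{A}$ they become polynomials in $t$
with nonnegative coefficients when $q=t+1$.
We prove a stronger statement for every reduced root system: the entries
are polynomials in $t$ and $q-t-1$ with nonnegative integer coefficients.
This determines all polynomial substitutions $q=q(t)$ that give positivity
in every type.
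The proof rests on a positive branching rule from a reductive group to any
of its Levi subgroups, which we obtain from a vanishing theorem on a
complete intersection of Steinberg type.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with weight lattice $\La$,
root system $\Phi$ and Weyl group $W$. Fix a set of positive roots
$\Phi^{+}$, and let $\La^{+}$ be the set of dominant weights.
The Hall--Littlewood polynomial, or Macdonald spherical function,
indexed by $\la\in\La^{+}$ is \cite{Macdonald71,Macdonald95}
\begin{equation}\label{Eq_HL}
P_{\la}(t)=\frac{1}{W_{\la}(t)}\sum_{w\in W}
w\bigg(\eup^{\la}\prod_{\alpha\in\Phi^{+}}
\frac{1-t\eup^{-\alpha}}{1-\eup^{-\alpha}}\bigg),
\end{equation}
where $W_{\la}(t)$ is the Poincar\'e polynomial of the stabiliser $W_{\la}$
of $\la$. For each value of $t$ these polynomials form a basis of the
$W$-invariants. There are therefore unique polynomials
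$b_{\la\mu}(q,t)\in\Z[q,t]$ such that
\begin{equation}\label{Eq_b}
P_{\la}(t)=\sum_{\mu\in\La^{+}} b_{\la\mu}(q,t) P_{\mu}(q).
\end{equation}

Two specialisations of \eqref{Eq_b} are classical.
Since $P_{\la}(0)$ is a Weyl character, $b_{\la\mu}(q,0)$ is the
Kostka--Foulkes polynomial $K_{\la\mu}(q)$, which has nonnegative
coefficients \cite{Kato82,Lusztig83}.
Since $P_{\mu}(1)$ is an orbit sum, $b_{\la\mu}(1,t)$ is the coefficient of
$\eup^{\mu}$ in $P_{\la}(t)$. It is a sum of terms $t^a(1-t)^c$
\cite{Ram06,Schwer06}, and as a rule has coefficients of both signs.

Write $\NN$ for the set of nonnegative integers.
For $G=\GL_n$, Bhattacharya, Dai, Hou and Tong
\cite[Conjecture 1.2]{BDHT26} conjectured that
\begin{equation}\label{Eq_conj}
b_{\la\mu}(t+1,t)\in\NN[t]
\end{equation}
for all partitions $\la$ and $\mu$. They proved this when $\la$ is a hook
and in some further cases, and checked it for partitions of size at most $26$.
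A tableau formula for $b_{\la\mu}(q,t)$ with $\mu$ a single column was
subsequently given in \cite{Column26}.
Our main result shows that \eqref{Eq_conj} is a special case of a
two-variable positivity which holds in all classical and exceptional types.

\begin{theorem}\label{Thm_main}
For every $G$ and all $\la,\mu\in\La^{+}$,
\[
b_{\la\mu}(q,t)\in\NN[t,\,q-t-1].
\]
In particular, \eqref{Eq_conj} holds for every reduced root system.
\end{theorem}

For example, let $\theta$ and $\theta_s$ be the highest root and the highest
short root of $\mathrm{G}_2$. Then $K_{\theta,0}(q)=q+q^5$,
$K_{\theta,\theta_s}(q)=q^2$ and $K_{\theta_s,0}(q)=q^3$, so that
\[
b_{\theta,0}(q,t)=q-t+q^5-q^3t^2
\quad\text{and}\quad
b_{\theta,0}(t+1,t)=1+(1+t)^3(1+2t).
\]

The shift by $1$ in Theorem~\ref{Thm_main} is best possible, in the following
sense.

\begin{corollary}\label{Cor_sharp}
For $q(t)\in\Real[t]$ the following are equivalent.
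\begin{enumerate}
\item For all $G$, $\la$ and $\mu$, the polynomial $b_{\la\mu}(q(t),t)$ has
nonnegative coefficients.
\item Either $q(t)=t$, or $q(t)-t-1$ has nonnegative coefficients.
\end{enumerate}
\end{corollary}

We deduce Theorem~\ref{Thm_main} from a statement involving only one
parameter. For a set $J$ of simple roots, let $\Phi_J$ be the root system
generated by $J$, let $\La_J^{+}$ be the set of weights that are dominant for
$\Phi_J$, and let $P_{\nu}^J(t)$ be the Hall--Littlewood polynomials of the
corresponding Levi subgroup. Define $g_{\la\nu}^J(t)$ by
\begin{equation}\label{Eq_g}
\frac{P_{\la}(t)}
{\prod_{\alpha\in\Phi^{+}\setminus\Phi_J}(1-t\eup^{-\alpha})}
=\sum_{\nu\in\La_J^{+}} g_{\la\nu}^J(t) P_{\nu}^J(t),
\end{equation}
where the left-hand side is expanded in powers of the $\eup^{-\alpha}$.

\begin{theorem}\label{Thm_Levi}
For all $J$, $\la\in\La^{+}$ and $\nu\in\La_J^{+}$ we have
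$g_{\la\nu}^J(t)\in\NN[t]$.
In particular, the coefficient of every $\eup^{\nu}$ in
\begin{equation}\label{Eq_quotient}
\frac{P_{\la}(t)}{\prod_{\alpha\in\Phi^{+}}(1-t\eup^{-\alpha})}
\end{equation}
lies in $\NN[t]$.
\end{theorem}

At $t=0$, equation \eqref{Eq_g} is the branching of a Weyl character to a
Levi subgroup. The effect of the denominator can already be seen in rank one.
If $u=\eup^{-\alpha}$ and $k=\ip{\la}{\alpha^{\vee}}\geq 1$, then
\eqref{Eq_quotient} is $\eup^{\la}$ times
\[
\frac{1+(1-t)(u+\dots+u^{k-1})+u^k}{1-tu}
=1+u+\dots+u^{k-1}+\frac{(1+t)u^k}{1-tu}.
\]

To prove Theorem~\ref{Thm_Levi} we realise $g_{\la\nu}^J(t)$ as the graded
dimension of a space of invariant sections of a line bundle.
The geometric tools are known. The use of Euler characteristics on the
cotangent bundle of a flag variety to study $K_{\la\mu}(q)$ goes back to
Hesselink \cite{Hesselink80}, Brylinski \cite{Brylinski89} and Broer
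\cite{Broer93}. The fact that fibre products of Steinberg type are complete
intersections is used in the same spirit by Bezrukavnikov and Riche
\cite{BR12}. Our contribution is to apply these tools to the quotient
\eqref{Eq_g}, and to show that this quotient controls the change of parameter.

\medskip

Section~\ref{Sec_HL} expresses $b_{\la\mu}(q,t)$ in terms of the coefficients
of \eqref{Eq_quotient}, by a formula without subtractions.
In Section~\ref{Sec_bundles} we introduce two line bundles without higher
cohomology and compute the characters of their sections.
In Section~\ref{Sec_proof} we restrict their product to a complete
intersection, and prove Theorems~\ref{Thm_main} and~\ref{Thm_Levi}.
Section~\ref{Sec_explicit} gives a product formula for the branching
coefficients from $\GL_n$ to $\GL_1\times\GL_{n-1}$ and shows that both
theorems are sharp.
Section~\ref{Sec_conclusion} lists some questions that remain open.

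\section{Hall--Littlewood polynomials}\label{Sec_HL}

\subsection{Definitions and notation}

Let $T$ be a maximal torus of $G$, so that $\La$ is its character lattice.
Taking $G$ semisimple and simply connected gives an arbitrary reduced root
system with its full weight lattice. Taking $G=\GL_n$ and
$x_i=\eup^{\epsilon_i}$ gives the symmetric polynomials
$P_{\la}(x_1,\dots,x_n;t)$ of \cite[Chapter III]{Macdonald95}. These are stable
under $x_n\mapsto 0$, so that for partitions $\la$ and $\mu$ the polynomial
$b_{\la\mu}(q,t)$ does not depend on $n\geq\abs{\la}$.

Macdonald's identity \cite{Macdonald72}
\[
\sum_{w\in W} w\bigg(\prod_{\alpha\in\Phi^{+}}
\frac{1-t\eup^{-\alpha}}{1-\eup^{-\alpha}}\bigg)=\sum_{w\in W}t^{\ell(w)},
\]
applied to $W_{\la}$, turns \eqref{Eq_HL} into
\begin{equation}\label{Eq_HL2}
P_{\la}(t)=\sum_{w\in W/W_{\la}}
w\bigg(\eup^{\la}\prod_{\substack{\alpha\in\Phi \\ \ip{\la}{\alpha^{\vee}}>0}}
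\frac{1-t\eup^{-\alpha}}{1-\eup^{-\alpha}}\bigg).
\end{equation}

For a set $J$ of simple roots we write $L\supseteq T$ for the Levi subgroup
with root system $\Phi_J$, $W_J$ for its Weyl group, and
$\Phi_J^{+}=\Phi_J\cap\Phi^{+}$.
The $P_{\nu}^J(t)$, for $\nu\in\La_J^{+}$, form a $\Z[t]$-basis of
$\Z[t][\La]^{W_J}$.
The left-hand side of \eqref{Eq_g} is $W_J$-invariant and has only finitely
many terms in each coset of $\Z\Phi_J$ in $\La$. Hence $g_{\la\nu}^J(t)$ is a
well-defined element of $\Z[t]$.

When $J$ is empty we have $P_{\nu}^J(t)=\eup^{\nu}$, and we drop the
superscript from $g_{\la\nu}^J(t)$. Thus $g_{\la\nu}(t)$ is the coefficient of
$\eup^{\nu}$ in \eqref{Eq_quotient}. It vanishes unless $\la-\nu\in\NN\Phi^{+}$.

Throughout, $[\eup^{\nu}]F$ denotes the coefficient of $\eup^{\nu}$ in $F$.
For $\alpha\in\Phi^{+}$, the factors $1/(1-t\eup^{-\alpha})$ and
$1/(1-q\eup^{-\alpha})$ are expanded as geometric series in $\eup^{-\alpha}$.

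\subsection{Extracting coefficients}

Let $\chi_{\kappa}$ be the Weyl character of highest weight $\kappa$ and $\rho$
the Weyl vector. A theorem of Kato \cite{Kato82} states that
$\chi_{\kappa}=\sum_{\mu\in\La^{+}}K_{\kappa\mu}(q)P_{\mu}(q)$ with
\begin{equation}\label{Eq_Kato}
K_{\kappa\mu}(q)=[\eup^{\mu}]\,
\frac{\sum_{w\in W}\sgn(w)\eup^{w(\kappa+\rho)-\rho}}
{\prod_{\alpha\in\Phi^{+}}(1-q\eup^{-\alpha})}.
\end{equation}
We use it in the following form.

\begin{lemma}\label{Lem_coeff}
Let $f\in\Z[q,t][\La]^{W}$ and $\mu\in\La^{+}$. The coefficient of
$P_{\mu}(q)$ in $f$ is
\[
[\eup^{\mu}]\, f\prod_{\alpha\in\Phi^{+}}
\frac{1-\eup^{-\alpha}}{1-q\eup^{-\alpha}}.
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=\chi_{\kappa}$. The Weyl character formula then
reduces the claim to \eqref{Eq_Kato}.
\end{proof}

Applying the lemma to the group $L$, with $q=t$, gives
\begin{equation}\label{Eq_g-coeff}
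g_{\la\nu}^J(t)=[\eup^{\nu}]\,P_{\la}(t)\,
\frac{\prod_{\alpha\in\Phi_J^{+}}(1-\eup^{-\alpha})}
{\prod_{\alpha\in\Phi^{+}}(1-t\eup^{-\alpha})}.
\end{equation}
Applying it to $G$ gives the link between our two theorems. Define
\begin{equation}\label{Eq_c}
c_0=1,\qquad c_1=q-t-1,\qquad
c_k=(q-1)(q-t)q^{k-2}\quad\text{for $k\geq 2$}.
\end{equation}

\begin{proposition}\label{Prop_bg}
For $\la,\mu\in\La^{+}$,
\begin{equation}\label{Eq_bg}
b_{\la\mu}(q,t)=\sum_{k}\,
g_{\la,\,\mu+\sum_{\alpha}k_{\alpha}\alpha}(t)
\prod_{\alpha\in\Phi^{+}}c_{k_{\alpha}},
\end{equation}
where $k=(k_{\alpha})$ ranges over $\NN^{\Phi^{+}}$.
Only finitely many terms are nonzero.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem_coeff} with $f=P_{\la}(t)$,
\[
b_{\la\mu}(q,t)=[\eup^{\mu}]\,
\frac{P_{\la}(t)}{\prod_{\alpha\in\Phi^{+}}(1-t\eup^{-\alpha})}\cdot
\prod_{\alpha\in\Phi^{+}}
\frac{(1-\eup^{-\alpha})(1-t\eup^{-\alpha})}{1-q\eup^{-\alpha}}.
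\]
The first factor is $\sum_{\nu}g_{\la\nu}(t)\eup^{\nu}$, and the second is
expanded using
\[
\frac{(1-u)(1-tu)}{1-qu}=\sum_{k\geq 0}c_ku^k.
\]
A nonzero term requires $\la-\mu-\sum k_{\alpha}\alpha\in\NN\Phi^{+}$, which
leaves finitely many $k$.
\end{proof}

\section{Two acyclic line bundles}\label{Sec_bundles}

\subsection{Preliminaries}

All varieties are over $\Complex$. We call a coherent sheaf acyclic if its
cohomology vanishes in all positive degrees.
If $M=\bigoplus_{d\geq 0}M_d$ is a graded $T$-module with finite-dimensional
graded pieces, then $\ch_t M=\sum_d t^d\ch M_d$ is an element of
$\Z[\La][[t]]$. For a finite-dimensional $T$-module $V$ we set
\[
S_t(V):=\ch_t\Complex[V]=\prod_{\beta}\frac{1}{1-t\eup^{-\beta}},
\]
where $\beta$ ranges over the weights of $V$, counted with multiplicity.

We need three standard results.

\begin{enumerate}
\item[(A)] \emph{The fixed point formula} \cite{AB68}.
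Let $\Par\supseteq T$ be a parabolic subgroup of $G$, let
$\pfrak\subseteq\gfrak$ be the two Lie algebras, and let $E$ be a
finite-dimensional $\Par$-module. Then
\[
\sum_{i\geq 0}(-1)^i\ch H^i(G/\Par,G\times^{\Par}E)
=\sum_{w\in W/W_{\Par}}
w\bigg(\frac{\ch E}{\prod_{\beta}(1-\eup^{-\beta})}\bigg),
\]
where $\beta$ ranges over the weights of $\gfrak/\pfrak$ and $W_{\Par}$ is the
Weyl group of the Levi factor of $\Par$.

\item[(B)] \emph{Relative Kodaira vanishing}, a special case of
\cite[Theorem 1-2-3]{KMM87}.
Let $\pi$ be a projective morphism from a smooth variety $X$ to an affine
variety, and let $\Lc$ be a $\pi$-ample line bundle. Then
$\omega_X\otimes\Lc$ is acyclic.

\item[(C)] \emph{Broer's theorem} \cite[Theorem 2.4]{Broer93}.
If a line bundle on the full flag variety of a reductive group has a nonzero
global section, then its pull-back to the cotangent bundle is acyclic.
\end{enumerate}

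For the rest of this section and the next, fix $J$, $\la\in\La^{+}$ and
$\nu\in\La_J^{+}$.

\subsection{The partial Grothendieck--Springer resolution}

Let $\Par\supseteq T$ be the parabolic subgroup whose roots are the
$\alpha\in\Phi$ with $\ip{\la}{\alpha^{\vee}}\leq 0$.
The weight $\la$ extends to a character of $\Par$, and the line bundle
$G\times^{\Par}\Complex_{\la}$ on $G/\Par$ is ample. Define
\[
X=\{(g\Par,x)\in G/\Par\times\gfrak:~x\in\Ad_g\pfrak\},
\]
and let $\Lc$ be the pull-back of this line bundle to $X$.
The variety $X$ is the vector bundle $G\times^{\Par}\pfrak$. It is therefore
smooth and irreducible, of dimension $\dim\gfrak$.
Sections of $\Lc$ are graded by their degree in $x$.

The next lemma is well known in essence; compare \cite{Broer97}.

\begin{lemma}\label{Lem_X}
The line bundle $\Lc$ is acyclic, and
\[
\ch_t H^0(X,\Lc)=P_{\la}(t)\,S_t(\gfrak).
\]
\end{lemma}

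\begin{proof}
The normal bundle of $X$ in $G/\Par\times\gfrak$ is the pull-back of
$G\times^{\Par}(\gfrak/\pfrak)$, the tangent bundle of $G/\Par$.
By adjunction, $\omega_X$ is trivial.
As $X$ is closed in $G/\Par\times\gfrak$, the projection $\pi:X\to\gfrak$ is
projective and $\Lc$ is $\pi$-ample. Hence $\Lc$ is acyclic by (B).

The degree-$d$ part of $H^i(X,\Lc)$ is $H^i(G/\Par,G\times^{\Par}E)$ for
$E=\Complex[\pfrak]_d\otimes\Complex_{\la}$.
The weights of $\gfrak/\pfrak$ are the roots $\alpha$ with
$\ip{\la}{\alpha^{\vee}}>0$, so that
\[
S_t(\pfrak)=S_t(\gfrak)\prod_{\ip{\la}{\alpha^{\vee}}>0}(1-t\eup^{-\alpha}).
\]
Since $S_t(\gfrak)$ is $W$-invariant and $W_{\Par}=W_{\la}$, the character
formula follows from (A) and \eqref{Eq_HL2}.
\end{proof}

\subsection{The Springer resolution of the Levi subgroup}

Let $\nfrak$ be the sum of the root spaces $\gfrak_{\alpha}$ for
$\alpha\in\Phi^{+}$. Write $\nfrak=\nfrak_J\oplus\ufrak$, where $\nfrak_J$ and
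$\ufrak$ correspond to $\Phi_J^{+}$ and $\Phi^{+}\setminus\Phi_J$ respectively.
Let $B_J\supseteq T$ be the Borel subgroup of $L$ with roots $\Phi_J^{+}$.
Define
\[
Y=\{(hB_J,y)\in L/B_J\times\gfrak:~y\in\Ad_h\nfrak\},
\]
and let $\Mc$ be the pull-back to $Y$ of $L\times^{B_J}\Complex_{-\nu}$.
Sections of $\Mc$ are graded by their degree in $y$.
If $J$ is empty, then $L=T$ and $Y$ is just the vector space $\nfrak$.

\begin{lemma}\label{Lem_Y}
The line bundle $\Mc$ is acyclic, and
\[
\ch_t H^0(Y,\Mc)=\sum_{w\in W_J}
w\bigg(\frac{\eup^{-\nu}\,S_t(\nfrak)}
{\prod_{\alpha\in\Phi_J^{+}}(1-\eup^{\alpha})}\bigg).
\]
\end{lemma}

\begin{proof}
The space $\ufrak$ is stable under $L$, and so
\[
Y=L\times^{B_J}\nfrak\cong(L\times^{B_J}\nfrak_J)\times\ufrak
\cong T^{\ast}(L/B_J)\times\ufrak.
\]
Because $\nu\in\La_J^{+}$, the Borel--Weil theorem identifies the space of
sections of $L\times^{B_J}\Complex_{-\nu}$ with the dual of the irreducible
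$L$-module of highest weight $\nu$. This is nonzero, so that $\Mc$ is acyclic
by (C).
The character is given by (A) for the group $L$ and the modules
$\Complex[\nfrak]_d\otimes\Complex_{-\nu}$. Here the weights of the tangent
space of $L/B_J$ at the base point are the $-\alpha$ with
$\alpha\in\Phi_J^{+}$.
\end{proof}

\section{A complete intersection and positivity}\label{Sec_proof}

\subsection{The fibre product}

The group $L$ acts diagonally on $X\times Y$, and the morphism
\[
\sigma:X\times Y\to\gfrak,\qquad
\big((g\Par,x),(hB_J,y)\big)\mapsto x-y
\]
is $L$-equivariant and homogeneous of degree one.
Let $Z=\sigma^{-1}(0)=X\times_{\gfrak}Y$, with its natural scheme structure.
In general $Z$ is neither reduced nor irreducible.

\begin{lemma}\label{Lem_dim}
The subscheme $Z$ has codimension $\dim\gfrak$ in $X\times Y$.
\end{lemma}

\begin{proof}
Since $\dim X=\dim\gfrak$, we must show that $\dim Z=\dim Y$.
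The projection $Z\to L/B_J$ is $L$-equivariant, and its fibre over the base
point is
\[
Z_0=\{(g\Par,x):~x\in\nfrak\cap\Ad_g\pfrak\}.
\]
Let $U$ be the unipotent subgroup of $G$ with Lie algebra $\nfrak$.
By the Bruhat decomposition, $U$ has finitely many orbits on $G/\Par$.
The Lie algebra of the stabiliser of $g\Par$ in $U$ is
$\nfrak\cap\Ad_g\pfrak$. The part of $Z_0$ that lies over an orbit $O$ thus has
dimension
\[
\dim O+(\dim U-\dim O)=\dim\nfrak.
\]
Hence $\dim Z_0=\dim\nfrak$, and $\dim Z=\dim L/B_J+\dim\nfrak=\dim Y$.
\end{proof}

Let $\Nc=\Lc\boxtimes\Mc$, a line bundle on $X\times Y$.

\begin{theorem}\label{Thm_vanishing}
The restriction $\Nc|_Z$ is acyclic, and
\begin{equation}\label{Eq_dim}
g_{\la\nu}^J(t)=\sum_{d\geq 0}t^d\dim H^0(Z,\Nc|_Z)_d^L.
\end{equation}
\end{theorem}

\begin{proof}
Set $m=\dim\gfrak$. The variety $X\times Y$ is smooth, hence Cohen--Macaulay.
By Lemma~\ref{Lem_dim}, the $m$ components of $\sigma$ therefore form a regular
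sequence at every point of $Z$. It follows that the Koszul complex
\begin{equation}\label{Eq_Koszul}
0\to\Nc\otimes{\textstyle\bigwedge^m}\gfrak^{\ast}\to\cdots\to
\Nc\otimes\gfrak^{\ast}\to\Nc\to\Nc|_Z\to 0
\end{equation}
is exact. Its maps are $L$-equivariant, and they preserve the grading if
$\bigwedge^j\gfrak^{\ast}$ is placed in degree $j$.

By Lemmas~\ref{Lem_X} and~\ref{Lem_Y} and the K\"unneth formula, $\Nc$ is
acyclic, with space of sections $H^0(X,\Lc)\otimes H^0(Y,\Mc)$.
So every term of \eqref{Eq_Koszul} to the left of $\Nc|_Z$ is acyclic.
Now split \eqref{Eq_Koszul} into short exact sequences, starting from the left.
If the first two terms of a short exact sequence are acyclic, then so is the
third, and the sequence of global sections is exact.
By induction, $\Nc|_Z$ is acyclic and \eqref{Eq_Koszul} remains exact on global
sections.

Since $\sum_j(-t)^j\ch\bigwedge^j\gfrak^{\ast}=1/S_t(\gfrak)$, taking
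characters yields
\begin{equation}\label{Eq_chZ}
\ch_t H^0(Z,\Nc|_Z)
=\frac{\ch_t H^0(X,\Lc)\,\ch_t H^0(Y,\Mc)}{S_t(\gfrak)}
=\sum_{w\in W_J}
w\bigg(\frac{F}{\prod_{\alpha\in\Phi_J^{+}}(1-\eup^{\alpha})}\bigg),
\end{equation}
where
\[
F=\eup^{-\nu}P_{\la}(t)S_t(\nfrak)
=\frac{\eup^{-\nu}P_{\la}(t)}{\prod_{\alpha\in\Phi^{+}}(1-t\eup^{-\alpha})}.
\]

By the Weyl integration formula, a finite-dimensional $L$-module $M$ satisfies
\[
\dim M^L=\frac{1}{\abs{W_J}}\,[\eup^0]\,\ch M
\prod_{\alpha\in\Phi_J}(1-\eup^{\alpha}).
\]
We apply this to \eqref{Eq_chZ} in each degree. The product over $\Phi_J$ and
the functional $[\eup^0]$ are both $W_J$-invariant, so that all $\abs{W_J}$
terms make the same contribution. The right-hand side of \eqref{Eq_dim} is
therefore
\[
[\eup^0]\,F\prod_{\alpha\in\Phi_J^{+}}(1-\eup^{-\alpha}).
\]
By \eqref{Eq_g-coeff} this is $g_{\la\nu}^J(t)$.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm_main} and~\ref{Thm_Levi}}

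We saw in Section~\ref{Sec_HL} that $g_{\la\nu}^J(t)$ is a polynomial.
By \eqref{Eq_dim} its coefficients are dimensions of vector spaces.
This proves Theorem~\ref{Thm_Levi}.

Now put $v=q-t-1$. The polynomials \eqref{Eq_c} become
\[
c_0=1,\qquad c_1=v,\qquad c_k=(t+v)(1+v)(1+t+v)^{k-2}\quad\text{for $k\geq 2$},
\]
and so they all lie in $\NN[t,v]$. By Theorem~\ref{Thm_Levi} with $J$ empty,
$g_{\la\nu}(t)\in\NN[t]$ for every $\nu\in\La$, dominant or not.
Each term of \eqref{Eq_bg} thus lies in $\NN[t,v]$, which proves
Theorem~\ref{Thm_main}. \qed

\medskip

The constant term of $b_{\la\mu}(t+1,t)$ is the weight multiplicity
$K_{\la\mu}(1)$. Together with \eqref{Eq_bg}, this shows that
$b_{\la\mu}(t+1,t)$ is nonzero exactly when $\la-\mu\in\NN\Phi^{+}$.

\section{An explicit formula and sharpness}\label{Sec_explicit}

\subsection{The general linear group}

For the Levi subgroup $\GL_1\times\GL_{n-1}$ of $\GL_n$, the graded dimension
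\eqref{Eq_dim} factorises. Let $\kappa'$ denote the conjugate of the partition
$\kappa$, and let $\qbin{a}{b}$ be the Gaussian polynomial in $t$, taken to be
zero unless $0\leq b\leq a$. For partitions $\kappa$ and $\nu$, set
\[
M_{\kappa\nu}(t)=\prod_{j\geq 1}t^{\binom{\nu'_j-\kappa'_j+1}{2}}
\qbin{\nu'_j-\kappa'_{j+1}+1}{\nu'_j-\kappa'_j+1}.
\]
This is nonzero exactly when $\nu_i\geq\kappa_{i+1}$ for all $i$, which is one
half of the usual interlacing condition.

\begin{proposition}\label{Prop_GL}
For $\kappa$ a partition of length at most $n$,
\begin{equation}\label{Eq_GL}
\frac{P_{\kappa}(x_1,\dots,x_n;t)}{\prod_{j=2}^n(1-tx_j/x_1)}
=\sum_{l(\nu)\leq n-1}M_{\kappa\nu}(t)\,x_1^{\abs{\kappa}-\abs{\nu}}
P_{\nu}(x_2,\dots,x_n;t).
\end{equation}
\end{proposition}

\begin{proof}
We use plethystic notation for symmetric functions in an alphabet $A$, and put
$\Omega[A]=\sum_{k\geq 0}h_k[A]$.
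Let $\{Q'_{\nu}\}$ be the modified Hall--Littlewood functions, which form the
basis dual to $\{P_{\nu}\}$ under the Hall inner product.
Two known formulas are needed. The first is Jing's vertex operator formula
\cite{Garsia92,Jing91},
\begin{equation}\label{Eq_Jing}
Q'_{(N,\nu)}[A]=[z^N]\,\Omega[zA]\,Q'_{\nu}[A-(1-t)/z]
\qquad\text{for $N\geq\nu_1$}.
\end{equation}
The second is the branching rule \cite{Kirillov00,Lascoux05}
\begin{equation}\label{Eq_Lascoux}
Q'_{\eta}[A+1]=\sum_{\kappa}Q'_{\kappa}[A]\prod_{j\geq 1}
t^{\binom{\eta'_j-\kappa'_j}{2}}\qbin{\eta'_j-\kappa'_{j+1}}{\eta'_j-\kappa'_j}.
\end{equation}

By homogeneity it suffices to prove \eqref{Eq_GL} for $x_1=1$.
For a single letter $a$, multiplication by $\Omega[aA]$ is adjoint to the
substitution $A\mapsto A+a$. The coefficient of $P_{\nu}$ on the left of
\eqref{Eq_GL} is therefore
\begin{equation}\label{Eq_adjoint}
\ip{P_{\kappa}[A+1]\,\Omega[tA]}{Q'_{\nu}[A]}
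=\ip{P_{\kappa}[A]}{\Omega[A]\,Q'_{\nu}[A+t]}.
\end{equation}
Choose $N\geq\max\{\abs{\kappa},\nu_1\}$. By \eqref{Eq_Jing},
\[
Q'_{(N,\nu)}[A+1]=[z^N]\,\frac{\Omega[zA]\,Q'_{\nu}[A+1-(1-t)/z]}{1-z}.
\]
The part of the numerator that has degree $\abs{\kappa}$ in $A$ is a Laurent
polynomial in $z$ whose exponents are at most $N$. Dividing it by $1-z$ and
extracting the coefficient of $z^N$ is the same as setting $z=1$.
Thus $Q'_{(N,\nu)}[A+1]$ and $\Omega[A]\,Q'_{\nu}[A+t]$ agree in degree
$\abs{\kappa}$. Consequently \eqref{Eq_adjoint} is the coefficient of
$Q'_{\kappa}$ in \eqref{Eq_Lascoux} for $\eta=(N,\nu)$.
Since $\eta'_j=\nu'_j+1$ for $j\leq N$, and the factors with $j>N$ equal $1$ in
both products, this coefficient is $M_{\kappa\nu}(t)$.
\end{proof}

Iterating \eqref{Eq_GL}, we find for a partition $\la$ and $\gamma\in\Z^n$ that
\[
g_{\la\gamma}(t)=\sum\prod_{i=1}^n M_{\la^{(i-1)},\la^{(i)}}(t).
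\]
The sum is over sequences of partitions $\la=\la^{(0)},\la^{(1)},\dots,\la^{(n)}$
such that $l(\la^{(i)})\leq n-i$ and
$\abs{\la^{(i-1)}}-\abs{\la^{(i)}}=\gamma_i$.
Inserting this in \eqref{Eq_bg} makes Theorem~\ref{Thm_main} fully explicit
for $\GL_n$.

For example, take $n=3$ and $\la=(2,1,0)$. Then $g_{\la\gamma}(t)$ equals $1$
for $\gamma=\la$, equals $1+t$ for $\gamma=(1,2,0)$ and $\gamma=(2,0,1)$, and
equals $2+2t$ for $\gamma=(1,1,1)$. With $v=q-t-1$, equation \eqref{Eq_bg} reads
\[
b_{(2,1),(1^3)}(q,t)=(2+2t)+2v(1+t)+(v+v^2)=(q+q^2)-(t+t^2),
\]
in agreement with $K_{(2,1),(1^3)}(q)=q+q^2$.

\subsection{Sharpness}

We first record one family of coefficients for $\GL_n$. In the notation of the
previous proof, $(1-t)P_{(n)}(t)$ is the part of degree $n$ of
$\Omega[(1-t)A]$. The Cauchy identity and the specialisation
\cite[Section III.2, Example 1]{Macdonald95} give
\[
\Omega[(1-t)A]=\sum_{\mu}P_{\mu}(q)\,q^{\sum_i(i-1)\mu_i}
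\prod_{i=1}^{l(\mu)}(1-tq^{1-i}).
\]
In particular,
\begin{equation}\label{Eq_row-column}
b_{(n),(1^n)}(q,t)=\prod_{i=1}^{n-1}(q^i-t).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor_sharp}]
That (2) implies (1) follows from Theorem~\ref{Thm_main} and
$b_{\la\mu}(t,t)=\delta_{\la\mu}$.

Conversely, assume (1) and $q(t)\neq t$. By \eqref{Eq_row-column} with $n=2$,
the polynomial $q(t)-t$ has nonnegative coefficients, so it remains to show
that $q(0)\geq 1$. Suppose that $q(0)<1$. Then $0<s<q(s)<1$ for all sufficiently
small real $s>0$. None of the polynomials $q(t)^i-t$ is zero, so we can choose
such an $s$ with $q(s)^i\neq s$ for all $i\geq 1$.
Let $n-1$ be the least $i$ for which $q(s)^i<s$.
At $(q,t)=(q(s),s)$ the last factor of \eqref{Eq_row-column} is then negative
and all other factors are positive. This contradicts (1).
\end{proof}

Theorem~\ref{Thm_Levi} is sharp as well, and this is so for each root system
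separately.

\begin{proposition}
Let $\Psi$ be a proper subset of $\Phi^{+}$. There exist $\la\in\La^{+}$ and
$\nu\in\La$ such that the coefficient of $\eup^{\nu}$ in
$P_{\la}(t)/\prod_{\alpha\in\Psi}(1-t\eup^{-\alpha})$ does not lie in $\NN[t]$.
\end{proposition}

\begin{proof}
Choose $\beta\in\Phi^{+}\setminus\Psi$ of minimal height, and choose $\la$ such
that $\ip{\la}{\alpha^{\vee}}>\hgt(\beta)$ for all simple roots $\alpha$.
Expand each term of \eqref{Eq_HL} in powers of the $\eup^{-\alpha}$ with
$\alpha\in\Phi^{+}$. The term indexed by $w$ contains only weights in
$w\la-\NN\Phi^{+}$, and $\hgt(\la-w\la)>\hgt(\beta)$ for $w\neq 1$.
So only $w=1$ contributes to the weight $\nu=\la-\beta$, and the coefficient in
question is
\[
[\eup^{-\beta}]\,
\frac{\prod_{\alpha\in\Phi^{+}\setminus\Psi}(1-t\eup^{-\alpha})}
{\prod_{\alpha\in\Phi^{+}}(1-\eup^{-\alpha})}=p(\beta)-t,
\]
where $p$ is Kostant's partition function.
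\end{proof}

\section{Concluding remarks}\label{Sec_conclusion}

We close with three questions that our method does not answer.

First, outside type $\mathrm{A}$ the positivity of $g_{\la\nu}^J(t)$ comes from
\eqref{Eq_dim} and not from a combinatorial rule. By
Proposition~\ref{Prop_bg}, a homogeneous weight basis of $H^0(Z,\Nc|_Z)$ for
empty $J$ would give such a rule for $b_{\la\mu}(q,t)$.

Second, for root systems with two root lengths, \eqref{Eq_HL} makes sense with
different parameters for short and long roots. The grading used in
Section~\ref{Sec_bundles} does not distinguish the two lengths, and we have not
proved Theorem~\ref{Thm_Levi} in that generality.

Third, \eqref{Eq_HL} and \eqref{Eq_b} have analogues for affine and other
symmetrisable Kac--Moody algebras. To extend our argument to that setting one
would need, at the least, a substitute for Lemma~\ref{Lem_X} on
infinite-dimensional flag varieties.

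\begin{thebibliography}{99}

\bibitem{AB68}
M. F. Atiyah and R. Bott,
\emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications},
Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem{BR12}
R. Bezrukavnikov and S. Riche,
\emph{Affine braid group actions on derived categories of Springer resolutions},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 535--599.

\bibitem{BDHT26}
A. Bhattacharya, Z. Dai, Q. Hou and E. Tong,
\emph{Changing parameters in Hall--Littlewood functions},
arXiv:2610.41155.

\bibitem{Broer93}
B. Broer,
\emph{Line bundles on the cotangent bundle of the flag variety},
Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{Broer97}
A. Broer,
\emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector
bundles},
J. Reine Angew. Math. \textbf{493} (1997), 153--169.

\bibitem{Brylinski89}
R. K. Brylinski,
\emph{Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint
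orbits},
J. Amer. Math. Soc. \textbf{2} (1989), 517--533.

\bibitem{Column26}
\emph{Changing parameters in Hall--Littlewood functions: single column},
preprint, arXiv:2612.08773.

\bibitem{Garsia92}
A. M. Garsia,
\emph{Orthogonality of Milne's polynomials and raising operators},
Discrete Math. \textbf{99} (1992), 247--264.

\bibitem{Hesselink80}
W. H. Hesselink,
\emph{Characters of the nullcone},
Math. Ann. \textbf{252} (1980), 179--182.

\bibitem{Jing91}
N. Jing,
\emph{Vertex operators and Hall--Littlewood symmetric functions},
Adv. Math. \textbf{87} (1991), 226--248.

\bibitem{Kato82}
S.-i. Kato,
\emph{Spherical functions and a $q$-analogue of Kostant's weight multiplicity
formula},
Invent. Math. \textbf{66} (1982), 461--468.

\bibitem{KMM87}
Y. Kawamata, K. Matsuda and K. Matsuki,
\emph{Introduction to the minimal model problem},
in Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10},
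North-Holland, Amsterdam, 1987, pp. 283--360.

\bibitem{Kirillov00}
A. N. Kirillov,
\emph{New combinatorial formula for modified Hall--Littlewood polynomials},
in $q$-Series from a Contemporary Perspective, Contemp. Math. \textbf{254},
Amer. Math. Soc., Providence, RI, 2000, pp. 283--333.

\bibitem{Lascoux05}
A. Lascoux,
\emph{Adding $\pm 1$ to the argument of a Hall--Littlewood polynomial},
S\'em. Lothar. Combin. \textbf{54} (2005/07), Art. B54n.

\bibitem{Lusztig83}
G. Lusztig,
\emph{Singularities, character formulas, and a $q$-analog of weight
multiplicities},
Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem{Macdonald71}
I. G. Macdonald,
\emph{Spherical Functions on a Group of $p$-adic Type},
Publ. Ramanujan Inst. \textbf{2}, Madras, 1971.

\bibitem{Macdonald72}
I. G. Macdonald,
\emph{The Poincar\'e series of a Coxeter group},
Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{Macdonald95}
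I. G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
second edition, Oxford University Press, 1995.

\bibitem{Ram06}
A. Ram,
\emph{Alcove walks, Hecke algebras, spherical functions, crystals and column
strict tableaux},
Pure Appl. Math. Q. \textbf{2} (2006), 963--1013.

\bibitem{Schwer06}
C. Schwer,
\emph{Galleries, Hall--Littlewood polynomials, and structure constants of the
spherical Hecke algebra},
Int. Math. Res. Not. (2006), Art. ID 75395.

\end{thebibliography}

\end{document}
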